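# Long-range order of non-equilibrium condensates in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linearized theory predicts that a driven-dissipative Bose gas, like a thermal one, cannot condense in $d\le2$. We determine how much of this prediction holds without linearization. For the nonlinear stochastic Gross-Pitaevskii equation we prove an inequality for the momentum distribution that excludes condensation in $d=1$. In $d=2$ no such theorem exists: we construct time-independent, finite-range, $U(1)$-symmetric dynamics with phase noise on every site and prove that they have true long-range order. One construction applies to hard-core bosons and settles the open question of whether a two-dimensional condensate can survive a fixed local dephasing.

---

At thermal equilibrium, the Mermin-Wagner-Hohenberg theorem forbids Bose-Einstein condensation in one and two dimensions [1]. Laser arrays and fluids of photons or polaritons have the same $U(1)$ symmetry, but their steady state is set by pumping and loss [2]. The equilibrium proof does not apply to them.

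Chiocchetta and Carusotto [3] studied such systems by linearizing a stochastic Gross-Pitaevskii equation (SGPE). They found that long-range order requires $d\ge3$ with interactions and $d\ge5$ without, and read this as a non-equilibrium Mermin-Wagner theorem. Later work showed that linearization fails at long distances. In generic homogeneous systems, the Kardar-Parisi-Zhang nonlinearity and vortices are expected to reduce two-dimensional coherence even further [4], and this regime is now studied experimentally [5].

The closest rigorous results are due to Liu and Xu [6], who consider finite-range Lindblad equations with bounded local dimension and dephasing on every site. They exclude long-range order in $d=1$ and show that a condensate in $d=2$ would need a large infrared background. They leave open whether such a condensate exists. Earlier routes to two-dimensional order rely on self-propulsion or conserved dynamics [7], on flows of unbounded velocity [8], or on noiseless dark states [9].

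The main result of this Letter is that two-dimensional condensates do exist. We first derive an exact inequality for the nonlinear SGPE, which forbids condensation in $d=1$. We then give an SGPE that condenses in $d=2$. The last part proves two-dimensional order for identical oscillators with local feedback, which answers the question of [6].

## Stochastic Gross-Pitaevskii equation on a lattice

On a periodic lattice of $N$ sites, consider the Itô equation

$$d\phi_x=[-i(h\phi)_x+F_x\phi_x]\,dt+dW_x, \tag{1}$$

with $\langle dW_x\,dW_y^*\rangle=2D\delta_{xy}dt$ and $\langle dW_x\,dW_y\rangle=0$. The hopping matrix $h$ may be inhomogeneous and non-Hermitian. We assume that the row and column sums of $|h_{xy}||x-y|$ are at most $c$, independently of $N$. Each $F_x$ is any locally Lipschitz function of the densities $|\phi_y|^2$. The model of [3] has

$$F_x=\frac{P_0}{1+|\phi_x|^2/n_s}-\gamma-ig|\phi_x|^2. \tag{2}$$

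We consider any steady state of finite mean density $n=\langle\|\phi\|^2\rangle/N$. Its order parameter is $m=\langle|\Phi|\rangle$, where $\Phi=N^{-1}\sum_x\phi_x$. We write $n_k$ for the average occupation of the modes $\pm k$, so that $\sum_kn_k=Nn$.

## Fluctuations beyond the linearized theory

Let $f_x(t)$ be real, smooth on $[-T,0]$, and zero at $t=-T$. The field $e^{isf}\phi$ has the same densities as $\phi$, and its noise is again white. It therefore solves (1) with an extra linear drift, which to first order in $s$ is $isB\phi$, with $B=\dot f+i[h,f]$.

For an observable $O$ at time zero, let $\delta_fO=\partial_sO(e^{isf}\phi)|_{s=0}$. Differentiating Girsanov's formula gives

$$\langle\delta_fO\rangle=\frac1D\Big\langle O\int{\rm Re}\,[(iB\phi)^\dagger dW]\Big\rangle .$$

To justify this, restrict first to paths with $\|\phi\|\le R$, an event that the rotation preserves. Then let $R\to\infty$, which requires only $O\in L^2$ and $\delta_fO\in L^1$. The Cauchy-Schwarz inequality and the Itô isometry now give

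$$\langle\delta_fO\rangle^2\le\langle O^2\rangle\,I_f,\qquad I_f=\frac1D\int\langle\|B\phi\|^2\rangle\,dt. \tag{3}$$

The nonlinearity has dropped out.

Take $f_1=\tau(t)\cos kx$ and $f_2=\tau(t)\sin kx$. Define $\Delta_k=e^{-ikx}he^{ikx}-h$ and

$$\Omega_k^2=\frac1{2Nn}\sum_\pm\langle\|\Delta_{\pm k}\phi\|^2\rangle\le c^2|k|^2. \tag{4}$$

Then

$$I_{f_1}+I_{f_2}=\frac1{2D}\sum_\pm\int\langle\|(\dot\tau+i\tau\Delta_{\pm k})\phi\|^2\rangle\,dt.$$

Letting $T\to\infty$ and $\tau\to e^{\Omega_kt}$ bounds this by $wNn\Omega_k/D$. Here $w=2$ in general, and $w=1$ for Hermitian $h$ because the cross term then vanishes.

As observables, take $O_a={\rm Im}(U^*S_a)$, where

$$S_a=\sum_xf_{a,x}(0)\,\phi_x,\qquad U=\frac{\Phi}{\sqrt{|\Phi|^2+\lambda^2}}.$$

They satisfy $\sum_a\langle O_a^2\rangle\le\sum_a\langle|S_a|^2\rangle=Nn_k$. Moreover ${\rm Re}(U^*\Phi)\ge|\Phi|-\lambda$ and $|\delta_{f_a}U|\le|S_a|/(N\lambda)$, so

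$$\sum_a\langle\delta_{f_a}O_a\rangle\ge N(m-\lambda)-n_k/\lambda .$$

Using (3) with $\lambda=\sqrt{n_k/N}$, we obtain

$$n_k\ \ge\ \frac{m^2}{\big(\sqrt{wn\Omega_k/D}+2/\sqrt N\big)^2}. \tag{5}$$

This is a fluctuation-response inequality in the spirit of [6,10]. Its constants do not involve the interaction or the pump.

For a Hermitian band with $\epsilon_k=\epsilon_{-k}\ge\epsilon_0=0$, large $N$ and negligible depletion, (5) becomes $n_k\ge D/\epsilon_k$. The linearized result [3] at small $k$ is $n_k=D(\mu^2+\Gamma^2)/(2\mu\Gamma\epsilon_k)$, where $\mu$ is the interaction energy and $\Gamma$ the effective damping rate. It meets our bound at $\mu=\Gamma$.

## Spatial coherence in reduced $d$

### d = 1

For $k=2\pi l/N$, eqs. (4) and (5) give $n_k\ge Nm^2/[8(1+\pi nc|l|/D)]$. Summing over $l$,

$$m^2\le\frac{8n\,(1+\pi nc/D)}{\ln N}. \tag{6}$$

The order parameter of a chain with bounded mean density thus vanishes as $N\to\infty$. This holds for any interaction and any noise strength, with phase slips included.

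### d = 2

The infrared bound $n_k\gtrsim1/|k|$ is integrable in two dimensions. The following network shows that condensation is then possible. We take $D\le1$, and $C$ denotes constants independent of $D$ and of the system size.

We use the H-tree familiar from clock distribution on chips. A level-0 block is one laser. A level-$(j+1)$ block consists of four level-$j$ blocks, separated by one row and one column, with a new laser at the centre. This laser feeds the four lasers at the sub-block centres along paths of $2^j$ horizontal and then $2^j$ vertical steps. The vertical steps use the central column of the sub-block, which is free. The whole lattice is a block of level $H$.

Each intermediate site of a path is a one-way relay,

$$d\phi=(v-\phi)\,dt+dW,$$

where $v$ is the signal of the preceding site. The signal of a relay is its field. A level-$j$ laser has signal $z_j$ and field $\sqrt{N_j}\,z_j$, with

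$$dz_j=\kappa_j[v-z_j+\mathcal N(z_j)]\,dt+\frac{dW}{\sqrt{N_j}},\qquad \mathcal N(z)=\frac z{20}\Big(\frac2{1+|z|^2}-1\Big), \tag{7}$$

where $N_j=2^{3j/2}$ and $\kappa_j=2^{-5j/4}$. The top laser lacks the term $v-z_j$. Unused sites decay at unit rate. This system has the form (1)-(2), with $g=0$, site-dependent parameters and nearest-neighbour hoppings of modulus at most one.

Write $\|X\|_p=\langle|X|^p\rangle^{1/p}$. The intensity $s=|z_H|^2$ of the top laser has stationary density proportional to

$$\exp\{-[s-2\ln(1+s)]\,2^{H/4}/(20D)\}.$$

Laplace's method gives $e_H\equiv\||z_H|-1\|_2\le C\sqrt D\,2^{-H/8}$. The map $\mathcal N$ vanishes on the unit circle and has Lipschitz constant $1/16$. Hence

$$\|z_H(t)-z_H(0)\|_2\le\kappa_H|t|e_H/16+\sqrt{2D|t|/N_H}. \tag{8}$$

Every other site is a contraction driven by a stationary input, so a steady state exists.

Integrating along one path expresses $z_j$ as a sum of three terms:

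- an average of past values of $z_{j+1}$, with mean delay at most $3/\kappa_j$;
- an average of past values of $\mathcal N(z_j)$;
- Gaussian noise of variance at most $D/(N_j\kappa_j)+2^{j+1}D\kappa_j=3D\,2^{-j/4}$.

By (8), the equal-time deviations $E_j=\|z_j-z_H\|_2$ therefore obey

$$E_j\le E_{j+1}+E_j/16+C\sqrt D\,2^{-j/8}.$$

Since $E_H=0$ and $16/15<2^{1/8}$, iteration gives $E_j\le C\sqrt D\,2^{-j/8}$. The level-0 lasers fill more than a quarter of the lattice, and any two of them satisfy

$${\rm Re}\langle\phi_x^*\phi_y\rangle\ge1-C\sqrt D. \tag{9}$$

It remains to bound the density. The noise accumulated after $l$ relays has variance

$$2D\sum_{r<l}\int_0^\infty(e^{-t}t^r/r!)^2dt\le2D\sqrt l.$$

Level-$j$ relays occupy a fraction $O(2^{-j})$ of the sites and have density $O(2^{j/2})$. Level-$j$ lasers occupy a fraction $O(4^{-j})$ and have density $O(2^{3j/2})$. Both series converge, so $n\le C$. The same series show that the field equals $z_H$ times a non-negative profile, up to a mean square error $O(D)$ per site. Hence $m\ge1/4-C\sqrt D$.

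Thus $d=1$ is the only dimension in which the class (1) forbids condensation.

## Identical oscillators with local feedback

The network (7) needs ever brighter lasers and relays of unit transmission. Local feedback removes both needs. We prove the following statements for every $\delta>0$.

**(I) Lasers.** Place the same laser (1)-(2) on each site of a square lattice, with $h=g=0$ and $P_0>\gamma$. Let $n_0=n_s(P_0-\gamma)/\gamma$. For small enough $D$, there is a controller with finitely many states per site, which senses phase differences of neighbours and applies phase kicks, such that a steady state has

$${\rm Re}\langle\phi_x^*\phi_y\rangle\ge(1-\delta)\,n_0\quad\text{for all }x,y. \tag{10}$$

**(II) Hard-core bosons.** For any dephasing rate $\gamma_d>0$, there is a $U(1)$-covariant Lindblad generator $\mathcal K$ on the square lattice such that

$$\dot\varrho=\mathcal K\varrho+\gamma_d\sum_x\big(\hat n_x\varrho\,\hat n_x-\tfrac12\{\hat n_x,\varrho\}\big) \tag{11}$$

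has a steady state in which the matrix $\langle a_x^\dagger a_y\rangle$ has an eigenvalue of at least $(1/4-\delta)N$.

In both cases the dynamics is Markovian and time-independent. Its range, rates and number of controller states per site are bounded as $N\to\infty$ along a sequence of squares. Equation (11) is the setting of [6], and $1/4$ is the value for a perfectly aligned product state at half filling.

The idea is that a history of phase comparisons in a plane is a three-dimensional set of data. In three dimensions, relative phases can be inferred from noisy local comparisons, as shown by Abbe *et al.* and by Garban and Spencer [11]. Here the inference must run in real time, with bounded memory per site and no common clock. We use a hierarchical architecture, as in fault-tolerant automata [12].

Below, $|a|$ is the distance of an angle $a$ from $2\pi\mathbb Z$. A *mean* of angles $a_v$ is a minimizer $a$ of $\sum_v|a_v-a|^2$. All ties are broken uniformly at random. An overbar denotes the arithmetic average of real numbers.

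### Oscillators

Fix an even integer $K$ and an integer $q$. The lattice has $K^H\times K^H$ cells, each with one oscillator and some classical bits.

In (I) the oscillator is the laser. In (II) a cell is an $\ell\times\ell$ square. A fixed number of its sites store the bits as occupation numbers, which dephasing leaves intact. The other $\nu$ sites form the oscillator. Setting its phase to $\alpha$ means preparing each site in $|\alpha\rangle=(|0\rangle+e^{i\alpha}|1\rangle)/\sqrt2$. Reading it means measuring each site with the operators $|\beta\rangle\langle\beta|\,d\beta/\pi$ and taking $\arg\sum e^{i\beta}$. Dephasing is equivalent to independent Brownian motion of the site phases, so (II) also has an exact classical description. The initial phases are arbitrary.

Cell $x$ stores the total deliberate rotation $b_x\in2\pi\mathbb Z/q$ applied to its phase $\alpha_x$. The difference $\theta_x=\alpha_x-b_x$ is unaffected by these rotations.

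A *comparison* at $x$ is a single operation on $x$ and its east and north neighbours $y$. It reads their phases, adds independent kicks uniform in $[-\pi/q,\pi/q]$, and sets the oscillators to the results. It stores only the differences $\theta_y-\theta_x$, rounded to $2\pi\mathbb Z/q$. It may also update $b_x$, rotating $\alpha_x$ by the same amount. The operation commutes with global phase rotations. Neighbours missing at the boundary are omitted throughout.

Let $\mathcal T$ denote the times of all controller steps and, in (I), the histories of all $|\phi_x|$. Given $\mathcal T$, the increments of the $\theta_x$ between comparisons are independent and symmetric. Because of the kicks, the successive residues of the $\theta_x$ modulo $2\pi/q$ are independent and uniform. Each increment can be generated from its two adjacent residues and a fresh random number, and each rounding error is a function of two residues. Increments and rounding errors are therefore local functions of independent variables, and their joint law is symmetric under sign reversal.

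### Processors

For $j=0,\dots,H$, each block of $K^j\times K^j$ cells has a processor. It repeats a cycle of $T_j=T_0(2K)^j$ elementary steps, executed at the ticks of its own unit-rate Poisson clock. Each cycle ends with the publication of a *record* $\rho$.

To each record we attach an angle $\theta(\rho)$, the phase of the block. This angle is used only in the proof and is stored nowhere. For the east and for the north neighbour, the record contains an estimate $Y$ of $\theta(\rho')-\theta(\rho)$, where $\rho'$ is a record of that neighbour.

A level-0 processor makes one comparison per cycle. Here $\theta(\rho)$ is the resulting $\theta_x$, the estimate $Y$ is the rounded difference, and $\rho'$ is the neighbour's latest record.

A level-$(j+1)$ processor does the following.

1. In each of $K$ rounds of $T_j$ steps, it reads the level-$j$ processors in its own block and in the east and north blocks. Let $\rho_v$, with $v=(i,r)$, be the record read from processor $i$ in round $r$. The indices $v$ of its own block form a $K\times K\times K$ cube. A spatial edge $vw$ carries the estimate $Y_{vw}$ found in $\rho_v$. An edge between consecutive rounds carries $Y_{vw}=0$.
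2. It finds a *profile* $u$ on the cube that minimizes $\sum_{vw}|Y_{vw}-u_w+u_v|^2$. It shifts $u$ by a constant so that zero is a mean of $u_v-u_v^-$, where $u^-$ is its previous profile.
3. For each of the two neighbours, it reads a record $\rho'$ with profile $u'$. Let $v'$ be the translate of $v$ into that block, and $S_v$ the sum of the estimates along the straight path from $v$ to $v'$. It sets $Y$ to a mean of $u_v+S_v-u'_{v'}$.

The new record contains $u$ and the two estimates $Y$. We define $\theta(\rho)$ as a mean of $\theta(\rho_v)-u_v$.

Each record also contains an offset $b$, which is zero at the top level. Every other processor $i$ reads its parent's record once per cycle and sets

$$b=b^{\rm parent}-u^{\rm parent}_{(i,K)}, \tag{12}$$

rounded to the precision $2\pi/q_j$ defined below. At level 0, the comparison installs this value as $b_x$. Offsets never enter steps 1-3.

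### Locality

Step 2 amounts to solving one linear system for each of a bounded number of choices of winding numbers. Level-$j$ data are therefore exact multiples of $2\pi/q_j$, with $q_0=q$ and $q_{j+1}=K^3\mathcal Dq_j$. Here $\mathcal D$ is the determinant of the reduced Laplacian of the cube. Denominators do not grow from cycle to cycle, because additive constants factor out of means. A record thus has $O(j+1)$ bits, and the arithmetic takes time and space polynomial in $j$.

Each processor is a Turing machine with one head, whose step counts are made independent of the data by padding. For $j\ge1$, its tape lies on the rows and columns with coordinate $K^j/2$ modulo $K^j$. A level-0 tape lies in its own cell. The head travels along the lines of its own level and of the level below, within its own and adjacent blocks. No line belongs to two positive levels, so every cell hosts a bounded number of tracks and bits.

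Records are exchanged through Simpson's four-slot register [13]. This lets one writer and one reader share a record using four buffers and four control bits, without either ever waiting. A read returns a complete record, either the last one written before the read began or one written during it. Each writer-reader pair has its own register, placed on the tape of the lower-level partner, or of the writer if the levels agree. Which record is returned depends only on $\mathcal T$.

Each task at level $j$ or $j+1$ takes at most $K^j$ times a polynomial in $j$ steps. It therefore fits into $T_j$ steps once $T_0$ is large.

In (II), an elementary step is the Lindblad term $\Lambda(P\varrho P)-\frac12\{P,\varrho\}$. Here $P$ projects on a local configuration of bits, and $\Lambda$ is the covariant channel that executes the step. The sum of these terms is $\mathcal K$.

### Propagation of errors

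The *errors* of a record $\rho$ are its drift $\theta(\rho)-\theta(\rho^-)$ from the previous record and its mismatches $Y-\theta(\rho')+\theta(\rho)$. We represent them in $[-\pi,\pi]$, with a random sign at $\pi$.

Let $Z_i(t)$ be the largest modulus of an error among the records published by the level-$j$ processor $i$ during $[t,t+T_j]$. Define $\sigma_j$ as the least number such that

$$\big\langle Z_i(t)^6\,\big|\,\text{history up to }t-AT_j\big\rangle\le\sigma_j^6 \tag{13}$$

for all $i$ and all $t\ge AT_j$. From here on, $A$ is a large absolute constant, $C$ denotes absolute constants, and $C_K$ may depend on $K$.

To bound $\sigma_{j+1}$, fix a level-$(j+1)$ processor and condition on the history up to $t-AT_{j+1}$. We call the timing *regular* if two conditions hold within $A$ blocks of this processor during $[t-AT_{j+1},t+T_{j+1}]$:

- processors of levels $j$ and $j+1$ make between $T_j/2$ and $2T_j$ steps in every interval of length $T_j$;
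- processors of level $l<j$ make at least $T_l$ steps in every interval of length $2^{j-l+2}T_l$.

By Poisson tail bounds and a union bound over a grid of intervals, the timing is irregular with probability at most

$$p_j=C_K^{\,j+1}\exp(-2^jT_0/C). \tag{14}$$

With regular timing, the processor publishes a bounded number of records in $[t,t+T_{j+1}]$. Let $\xi_a$ be the level-$j$ errors published in its own and adjacent blocks during the cycles on which these records draw. There are at most $CK^3$ of them. Put $Q=\sum_a\xi_a^2$.

We first bound the error of a profile. On each edge, the discrepancy

$$\chi_{vw}=Y_{vw}-\theta(\rho_w)+\theta(\rho_v)$$

is a signed sum of at most $C$ errors, and each error enters at most $C$ edges. Hence $\sum|\chi_{vw}|^2\le CQ$. Write

$$\theta(\rho_v)-u_v=\theta(\rho)+\eta_v,\qquad\eta_v\in[-\pi,\pi].$$

A mean is the arithmetic average of the representatives nearest to it, so $\bar\eta=0$.

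The residual in step 2 equals $\chi_{vw}+\eta_w-\eta_v$. Comparing the minimizer with the trial profile $u_v=\theta(\rho_v)$ gives $\sum|\eta_w-\eta_v|^2\le4\sum|\chi_{vw}|^2$. Now join each ordered pair of vertices by changing one coordinate after another. These paths have length at most $3K$, and each edge serves at most $K^4$ of the $K^6$ pairs. Using the minimizing property of $\theta(\rho)$ and then Cauchy-Schwarz,

$$\overline{\eta^2}\le K^{-6}\sum_{v,w}|\eta_v-\eta_w|^2\le CQ/K. \tag{15}$$

Substituting the definition of $\eta$ into steps 2 and 3 shows that every new error $\xi'$ has the same form:

$$\xi'\ \text{ is a mean of }\ \zeta_v-\eta_v+\eta'_v. \tag{16}$$

For the drift, $\eta'$ belongs to the previous profile, and $\zeta_v$ sums the drifts of processor $i$ between round $r$ of the two cycles. For a mismatch, $\eta'$ belongs to the neighbour's profile at $v'$. In that case $\zeta_v$ sums the discrepancies from $v$ to $v'$, together with the drifts between the two records that the two processors read at $v'$.

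In both cases $\zeta_v$ is a signed real sum of at most $CK$ errors, and each error occurs at most $CK$ times among the $K^3$ sums. Therefore

$$\overline{\zeta^2}\le CQ/K,\qquad\bar\zeta=\sum_aw_a\xi_a,\qquad|w_a|\le CK^{-2}, \tag{17}$$

with weights $w_a$ determined by $\mathcal T$.

To linearize (16), we use the following fact. For real numbers $y_v$ with $s=\overline{y^2}$, any mean $a\in[-\pi,\pi]$ of the corresponding angles lies within $Cs$ of $\bar y$ on the circle. This is trivial for $s>1/4$. Otherwise, the triangle inequality gives $|a|\le2\sqrt s\le1$. The representative of $y_v$ nearest to $a$ then differs from $y_v$ only if $y_v^2\ge(\pi-1)^2$, and by at most $Cy_v^2$. Averaging over $v$ proves the fact.

Together with (15)-(17), this gives

$$|\xi'|\le|\bar\zeta|+CQ/K. \tag{18}$$

No smallness of the errors has been assumed, so (18) also covers phase slips.

### Contraction of errors

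The $\eta_v$ are determined by the $\chi_{vw}$ and by tie-breaking. By (16), new errors are therefore functions of old errors and tie-breaking alone, and these functions commute with sign reversal.

Iterate this down to level 0. Each level $l$ extends the dependence by $CK^l$ in space and by a bounded number of cycles in time. With regular timing, the total extent in time is at most $C\sum_{l\le j}2^{j-l}T_l\le CT_j$. Given a regular $\mathcal T$, each $\xi_a$ is thus symmetric and depends only on noise within distance $CK^j$ and time $CT_j$. For large $A$, all of this noise is later than the time at which we conditioned.

The $\xi_a$ consequently split into at most $C$ families of conditionally independent symmetric variables. We apply Khintchine's inequality to each family. In the next two displays, all variables are set to zero when the timing is irregular. Then

$$\|\bar\zeta\|_6\le CK^{-2}\|Q\|_3^{1/2}\le CK^{-1/2}\sigma_j. \tag{19}$$

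The last step uses $Q\le C\sum Z^2$, where the sum runs over at most $CK^3$ pairs of a level-$j$ processor and a fixed time window of length $T_j$.

For the nonlinear term, split these pairs into at most $C$ classes. Within a class, two windows are either separated by more than $AT_j$, or coincide and belong to distant processors. In the first case (13) applies to the later window given the earlier one. In the second case the variables are conditionally independent given the past. Since $Z\le\pi$, for $\sigma_j\le1$ every monomial $\prod Z^{2r}$ in the sixth power of a class sum has expectation at most $C\prod\sigma_j^{\min(2r,6)}$.

There are at most $CK^3$ monomials with a single factor, and each contributes $C\sigma_j^6$. Every other monomial contributes at most $C\sigma_j^8$. Hence

$$\|Q\|_6\le CK^{1/2}\sigma_j+C_K\sigma_j^{4/3}. \tag{20}$$

Combining (18)-(20), and bounding errors by $\pi$ when the timing is irregular, we find

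$$\sigma_{j+1}\le CK^{-1/2}\sigma_j+C_K\sigma_j^{4/3}+\pi p_j^{1/6}. \tag{21}$$

The factor $K^{-1/2}$ is where the dimension enters: a block averages $K^2$ phases, while its cycle is only $2K$ times longer.

Choose $K$ so that $CK^{-1/2}\le1/4$. As long as $C_K\sigma_j^{1/3}\le1/4$, eq. (21) gives $\sigma_{j+1}\le\sigma_j/2+\pi p_j^{1/6}$. By induction,

$$\sum_j\sigma_j\le2\sigma_0+2\pi\sum_jp_j^{1/6} \tag{22}$$

whenever the right-hand side is small enough. By (14), its second term vanishes as $T_0\to\infty$.

It remains to make $\sigma_0$ small. Except with probability $Ce^{-T_0/C}$, a level-0 error consists of at most $C$ increments, spanning a time of at most $CT_0$, and at most one rounding error. Kicks and rounding contribute $O(1/q)$. We choose $q$ large, and then $T_0$ large.

- In (II), we next take $\ell$ large, since a reading errs by $O(\nu^{-1/2})$. Finally we make the step rate a large multiple of $\gamma_d$, so that $\gamma_dT_0\ll1$ in our time units.
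- In (I), we take $T_0=\lceil D^{-1/2}\rceil$. From any initial value, the intensity passes $3n_0/4$ within a time $O(\ln D^{-1})$. Falling back to $n_0/2$ takes a time exponential in $1/D$. With probability tending to one as $D\to0$, the diffusive increments thus have variance $O(DT_0)\to0$.

The sum (22) can therefore be made arbitrarily small, uniformly in $H$.

### Long-range order

Fix a cell $x$ and a time $t\ge2AT_H$. Trace its offset back through (12) along a chain of records $\rho_0,\dots,\rho_H$. Except with probability $\sum_jp_j$, the timing around $(x,t)$ is regular at all levels, and then $\rho_j$ is at most $CT_j$ old. With $v=(i,K)$, eq. (12) gives

$$[\theta+b](\rho_j)-[\theta+b](\rho_{j+1})=\theta(\rho_j)-\theta(\rho_v)+\eta_v+O(1/q_j).$$

By (13) and (15), the expected modulus of the right-hand side on this event is at most $C_K\sigma_j+\pi/q_j$.

Let $\Theta(t)$ be the phase of the latest top-level record. It does not depend on $x$, and it differs from $\theta(\rho_H)$ by at most $C$ drifts. Likewise, $\alpha_x(t)$ differs from $[\theta+b](\rho_0)$ by at most $C$ level-0 increments. Summing over $j$ and using (22), we can make

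$$\sup_x\,\langle|\alpha_x(t)-\Theta(t)|\rangle \tag{23}$$

as small as we wish, independently of $H$.

In (I), the stationary intensity concentrates at $n_0$ as $D\to0$, which gives (10). In (II), the site phases stay within $O(\sqrt{\gamma_dT_0})$ of $\alpha_x$ on average. Then ${\rm Re}\langle a^\dagger_xa_y\rangle$ is arbitrarily close to $1/4$ for all distinct oscillator sites. These sites make up a fraction of the lattice that tends to one as $\ell$ grows, so their indicator function is a trial vector proving the eigenvalue bound.

The bounds hold at all late times, so they pass to the steady state obtained by time averaging. This proves (I) and (II).

## Conclusions

The non-equilibrium Mermin-Wagner statement of [3] holds for the full nonlinear SGPE in $d=1$ and fails as a general statement in $d=2$. Together with the one-dimensional theorem of [6], result (II) gives the same dichotomy for hard-core bosons under local dephasing.

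The ordered systems are engineered and are not translation invariant, and we have not optimized their constants. In (I) and (II) the noise does not flip the controller bits, and we do not claim that the steady state is unique. In the network (7) every degree of freedom is noisy, but only the mean density is bounded. Our results therefore do not contradict the expected loss of coherence in a homogeneous planar polariton fluid [4]. They show that any proof of that loss must use more than locality, $U(1)$ symmetry and local noise.
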